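\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbf{C}}
\DeclareMathOperator{\Sel}{Sel}
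\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{len}

\begin{document}
\title[Non-vanishing of twists of even order]{Non-vanishing of twists of even order for every elliptic curve over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $\Q$ and let $d\geq 3$. If $d$ is even, or if $L(E,1)\neq0$, we show that $L(E,\chi,1)\neq0$ for $\gg X/\log X$ Dirichlet characters $\chi$ of order $d$ and conductor at most $X$. Earlier results needed hypotheses on the residual representations of $E$; these excluded, for instance, quartic twists of curves with a rational point of order two. The proof combines a descent by isogeny for the twists with Kato's Euler system and the recently proved Birch and Swinnerton-Dyer formula in rank zero. We close with examples, and an appendix fixes the normalization of Kato's classes.
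\end{abstract}
\maketitle

\section{Introduction}
\subsection{Overview}
Let $E$ be an elliptic curve over $\Q$ and let $d\geq3$. The heuristics of \cite{DFK} and \cite{MR-conj} predict that $L(E,\chi,1)\neq0$ for almost all Dirichlet characters $\chi$ of order $d$. It is an open problem to show even that there are infinitely many such characters. We settle this problem for every curve when $d$ is even, and for every $d$ when $L(E,1)\neq0$.

The analogous statement for $d=2$ is classical \cite{FH}. Over fields containing the $d$-th roots of unity one can use multiple Dirichlet series \cite{BBCFH}. Over $\Q$, the known results for $d\geq3$ come from congruences. Fearnley, Kisilevsky and Kuwata \cite{FKK} treat twists of prime order $p$ when the algebraic part of $L(E,1)$ is a $p$-adic unit. Kriz and Nordentoft \cite[Theorems 1.1 and 1.2]{KrN} find infinitely many non-vanishing twists of order $d$ in each of the following cases:
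\begin{itemize}
\item $d\equiv2\pmod 4$;
\item $d$ is even and $E[2]$ is irreducible;
\item $L(E,1)\neq0$ and, for some prime $p\mid d$, a positive proportion of the primes $\ell\equiv1\pmod p$ satisfy $p\nmid\#E(\F_\ell)$.
\end{itemize}
For a non-CM curve they also reach a set of $d$ of density one by means of Kurihara numbers. See \cite{FN} for further developments.

These arguments depend on auxiliary primes whose Euler factors are $p$-adic units. Such primes need not exist. If $p=2$ and $E$ has a rational point of order two, there are none for $E$ or for any of its quadratic twists. Most of this article is about the situation in which they are missing.

\subsection{Conventions and exceptional primes}
For a prime $p$ we fix embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$, normalize $\ord_p(p)=1$, and put
\[ q=p\quad(p\text{ odd}),\qquad q=4\quad(p=2). \]
The letter $N$ denotes a fixed positive integer divisible by $p$ and by the conductor of $E$. A primitive Dirichlet character is \textbf{admissible} if it is even and its conductor is prime to $N$.

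Let $T$ be the $p$-adic Tate module of $E$. For $\chi$ of $p$-power order, put $\cO=\Z_p[\chi]$, $T_\chi=T\otimes\cO(\chi)$, $V_\chi=T_\chi[1/p]$ and $A_\chi=V_\chi/T_\chi$. We write $\Sel(\chi)=H^1_f(\Q,A_\chi)$ for the Bloch--Kato Selmer group, so that $\Sel(1)=\Sel_{p^\infty}(E/\Q)$. The automorphism of $\cO$ inverting the $p$-power roots of unity identifies $T_\chi$ with $T_{\bar\chi}$. Since $E$ has finite torsion over non-archimedean local fields, $H^0(\Q_\ell,V_\chi)=H^2(\Q_\ell,V_\chi)=0$ for all primes $\ell$, and $H^1(\Q_v,V_\chi)=0$ for all places $v\neq p$.

\begin{defn}
The prime $p$ is \textbf{exceptional} for $E$ if $E$ has a point of order $p$ over $\Q(\mu_p)$.
\end{defn}
Equivalently, the semisimplification of $E[p]$ is $\omega^a\oplus\omega^{1-a}$ for some $a$, where $\omega$ is the mod $p$ cyclotomic character. The condition depends only on the isogeny class.

\subsection{The Birch and Swinnerton-Dyer formula in rank zero}
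Let $\omega_E$ be a N\'eron differential, let $\Omega_E=\int_{E(\R)}|\omega_E|$, and let $c_\ell$ be the Tamagawa numbers. If $L(E,1)\neq0$, then $E(\Q)$ and $\Sha(E/\Q)$ are finite by the theorem of Gross--Zagier and Kolyvagin.

\begin{thm}[{OpenAI \cite[Theorem 1.1]{OAI}}]\label{thm:bsd}
For every elliptic curve $E/\Q$ with $L(E,1)\neq0$,
\[ \frac{L(E,1)}{\Omega_E}=\frac{\#\Sha(E/\Q)\prod_\ell c_\ell}{\#E(\Q)^2}. \]
\end{thm}
This is our only input that is at present available just as a preprint. We use it once, in \S\ref{subsec:special}, and only at exceptional primes. For CM curves it is a theorem of Burungale and Flach \cite{BF}.

\subsection{Main theorems}
Let $n_{E,d}(X)$ be the number of primitive Dirichlet characters $\chi$ of order $d$ and conductor at most $X$ with $L(E,\chi,1)\neq0$.

\begin{thm}[Twists of even order]\label{thm:even}
Let $E$ be any elliptic curve over $\Q$ and let $d\geq4$ be even. Then $n_{E,d}(X)\gg_{E,d}X/\log X$ as $X\to\infty$.
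\end{thm}

\begin{thm}[Twists of any order in rank zero]\label{thm:rank0}
Let $E$ be any elliptic curve over $\Q$ with $L(E,1)\neq0$ and let $d\geq3$. Then $n_{E,d}(X)\gg_{E,d}X/\log X$ as $X\to\infty$.
\end{thm}

By \cite[Corollary 14.3]{Kato}, these theorems have the following consequence.

\begin{cor}
In either situation there are infinitely many cyclic fields $F$ of degree $d$ such that $E(F)\otimes\Q$ is spanned by points defined over proper subfields of $F$.
\end{cor}

\begin{rem}\leavevmode
\begin{enumerate}
\item Two cases are beyond the method of \cite{KrN}. In the first, $d\geq 4$ is a power of $2$ and $E(\Q)[2]\neq0$. In the second, $d$ is odd and all its prime factors are exceptional. Where \cite{KrN} applies, it gives a slightly better power of $\log X$.
\item There are $X^{1+o(1)}$ characters of order $d$ and conductor at most $X$, so the power of $X$ is optimal.
\item We prove nothing when $d$ is odd and $L(E,1)=0$.
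\item At an exceptional prime, we first construct characters of order $q$ with trivial Selmer group (\S\ref{sec:selmer}). We then show that their $L$-values are non-zero (\S\ref{sec:converse}). Congruences between modular symbols lead from order $q$ to order $d$ (\S\ref{sec:proofs}).
\end{enumerate}
\end{rem}

\section{Constructing twists with trivial Selmer group}\label{sec:selmer}
In this section $p$ is exceptional and $\Sel_{p^\infty}(E/\Q)$ is finite. We shrink Selmer groups by choosing ramified primes with the Chebotarev theorem, as Mazur and Rubin do in \cite{MR-stab}. When $E[p]$ is reducible, the Tamagawa ratio of an isogeny obstructs this process; see \cite{Klagsbrun} for quadratic twists. We remove the obstruction by choosing the curve in its isogeny class together with finitely many local components of the character.

\begin{thm}\label{thm:selmer}
After replacing $E$ by an isogenous curve, there is an admissible character $\chi$ of order $q$ and conductor $f\ell_0$, with $\ell_0$ prime, having the following properties.
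\begin{enumerate}
\item $\Sel(\chi)=0$.
\item Let $Z$ be a finite set of primes not dividing $Nf\ell_0$. For all $\ell$ in a set of primes of positive density, there is an admissible $\chi'$ of order $q$ and conductor $f\ell$ with $\Sel(\chi')=0$ and $\chi'(r)=\chi(r)$ for all $r\in Z$.
\end{enumerate}
\end{thm}

\subsection{Local conditions}
Let $\zeta$ be a primitive $q$-th root of unity. Throughout this section $\cO=\Z_p[\zeta]$ and $\epsilon=\zeta-1$, so that $p\in\epsilon^2\cO$. For a local or global character $\chi$ with values in $\mu_q$, define a homomorphism $\psi$ to $\F_p$ by $\chi\equiv1+\epsilon\psi\pmod{\epsilon^2}$. We have
\[ M:=E[p]=T_\chi/\epsilon T_\chi\simeq A_\chi[\epsilon]. \]
For a local character $\chi_v$, let $\cK_v\subseteq H^1(\Q_v,M)$ be the image of $H^1_f(\Q_v,T_{\chi_v})$. It is also the inverse image of $H^1_f(\Q_v,A_{\chi_v})$ \cite[Lemma 1.3.8]{Rubin}. We write $h^0$ and $h^0_v$ for the dimensions of the global and local Galois invariants.

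Let $C\subset M$ be a Galois stable line. The quotient $C'=M/C$ is its Cartier dual. Let $\cK_v^C\subseteq H^1(\Q_v,C)$ be the inverse image of $\cK_v$, let $\cK_v^{C'}\subseteq H^1(\Q_v,C')$ be its image, and put
\[ u_v=\dim\cK_v^C-h^0_v(C). \]

\begin{lem}\label{lem:local}\leavevmode
\begin{enumerate}
\item $\cK_v$ is its own annihilator under local duality, so $\cK_v^{C'}$ is the annihilator of $\cK_v^C$. If $\chi_v=1$, then $\cK_v$ is the Kummer image of $E(\Q_v)$. If $v\nmid N\infty$ and $\chi_v$ is unramified, then $\cK_v$ is the unramified subgroup.
\item $\cK_v$ contains $\psi_v\cup H^0(\Q_v,M)$. For finite $v$, its dimension is $h_v^0(M)$ if $v\neq p$, and $h_v^0(M)+1$ if $v=p$.
\item Let $\ell\nmid N$ and $\ell\equiv1\pmod q$, and let $\psi_\ell$ be ramified. If $G_{\Q_\ell}$ acts trivially on $M$, then $\cK_\ell^C$ and $\cK_\ell^{C'}$ are lines spanned by ramified classes, and $u_\ell=0$. Otherwise $\cK_\ell^{C'}=0$ and $u_\ell=1$.
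\end{enumerate}
\end{lem}
\begin{proof}
The annihilator of $H^1_f(\Q_v,T_{\chi_v})$ is $H^1_f(\Q_v,A_{\bar\chi_v})$, and $\chi_v$ and $\bar\chi_v$ define the same subspace $\cK_v$. This proves the first assertion of (1). The other two are standard.

Since $p\in\epsilon^2\cO$, the composite $H^0(\Q_v,M)\to H^1(\Q_v,T_{\chi_v})\to H^1(\Q_v,M)$ is cup product with $\psi_v$. The first map lands in the torsion subgroup, which lies in $H^1_f$. The dimensions in (2) follow from (1) and the local Euler characteristic formula.

In (3), restriction to inertia shows that cup product with $\psi_\ell$ is injective on $H^0(\Q_\ell,M)$. Hence $\cK_\ell=\psi_\ell\cup H^0(\Q_\ell,M)$. This $H^0$ is $M$ in the first case and $C$ in the second.
\end{proof}

A \textbf{datum} is a finite set $S$ of places, containing those dividing $N\infty$, together with characters $\chi_v:\Q_v^\times\to\mu_q$ for $v\in S$. We require that $\chi_\infty=1$, that $\chi_v$ is unramified for $v\mid N$, and that the remaining $\chi_v$ are ramified. Let
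\[ \cX\subseteq H^1(\Q,C),\qquad \cY\subseteq H^1(\Q,C') \]
be the groups of classes that are unramified outside $S$ and lie in $\cK_v^C$, respectively $\cK_v^{C'}$, for $v\in S$. With $u=\sum_{v\in S}u_v$, the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} reads
\begin{equation}\label{eq:GW}
\dim\cX-\dim\cY=u+h^0(C)-h^0(C').
\end{equation}

An admissible character $\chi$ of order dividing $q$ defines a datum, whose groups we call $\cX_\chi$ and $\cY_\chi$. Let $\Sel_\chi(M)$ be the Selmer group defined by the $\cK_v$. It surjects onto $\Sel(\chi)[\epsilon]$ with kernel $H^0(\Q,A_\chi)/\epsilon$, which has dimension $h^0(M)$. The exact sequence
\begin{equation}\label{eq:seq}
0\to H^0(\Q,C)\to H^0(\Q,M)\to H^0(\Q,C')\to\cX_\chi\to\Sel_\chi(M)\to\cY_\chi
\end{equation}
therefore gives
\begin{equation}\label{eq:bound}
\dim\Sel(\chi)[\epsilon]\leq\dim\cX_\chi+\dim\cY_\chi-h^0(C)-h^0(C').
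\end{equation}

Let $u^0(E,C)$ be the value of $u$ for the trivial datum.

\begin{lem}[Cassels]\label{lem:parity}
The integer $u^0(E,C)$ is even, and $u^0(E/C,C')=-u^0(E,C)$.
\end{lem}
\begin{proof}
For the trivial datum, $\cX$ and $\cY$ are the Selmer groups of $E\to E/C$ and of the dual isogeny. So the second claim follows from \eqref{eq:GW}. The Cassels--Tate pairing induces non-degenerate alternating forms on the finite group $\Sel(1)=\Sha(E/\Q)[p^\infty]$ and on the cokernel of the last map of \eqref{eq:seq} \cite{Cassels}. Thus the right side of \eqref{eq:bound} is even for $\chi=1$. By \eqref{eq:GW}, so is $u^0(E,C)$.
\end{proof}

\subsection{Choosing the ramified primes}
Fix a datum. Put $K=\Q(\mu_q)$ and $L=K(M)$, so that $[L:K]$ divides $p$. Let $U$ be the group of $S$-units of $\Q$, and let $\kappa=\prod_{v\in S}\chi_v:U\to\mu_q$. Let $\Delta$ be the minimal discriminant of $E$. When $p=2$ we have $\Q(M)=\Q(\sqrt\Delta)$, and we identify both $H^1(\Q,C)$ and $H^1(\Q,C')$ with $\Q^\times/\Q^{\times2}$. When $p$ is odd, we call a line odd or even according to the action of complex conjugation. Exactly one of $C$ and $C'$ is then odd.

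\begin{prop}\label{prop:choose}
If $p=2$, assume that $\kappa(-4)=1$ and that $-1$ lies in neither $\cX$ nor $\cY$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $M$ is semisimple, $C\simeq\mu_p$ and $u=0$.
\item[(b)] $L\neq K$ and $k:=2h^0(C')-u$ is at least $2$. If $p=2$, then moreover $k$ is even and $\kappa(\Delta)=\pm1$.
\item[(c)] $p$ is odd, $C$ is odd, $C\not\simeq\mu_p$ and $u=0$. Moreover $M$ is semisimple or the datum is trivial.
\end{enumerate}
Then the conclusion of Theorem \ref{thm:selmer} holds for $E$.
\end{prop}

\begin{proof}
Let $\widetilde K$ be the maximal abelian extension of $K$ of exponent $q$ that is unramified outside $S$. Put $\cG=\Gal(\widetilde K/K)$ and $H=\Gal(\widetilde K/L)$. The class of the extension $M$ restricts to a homomorphism $\xi:\cG\to\Hom(C',C)$ with kernel $H$. Restriction embeds $\cX$ and $\cY$ into $\Hom(\cG,\F_p)$; for $p=2$ this uses the hypothesis on $-1$.

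For $g\in\cG$ define $\kappa_g:U\to\mu_q$ by $\kappa_g(a)=g(a^{1/q})/a^{1/q}$. The kernel of $U/U^q\to K^\times/K^{\times q}$ is trivial for odd $p$, and is generated by $-4$ for $p=2$. So $\kappa$ is of the form $\kappa_g$. For odd $p$, the group $\cG$ is the direct sum of its $\omega^j$-eigenspaces $\cG^{(j)}$. A class with coefficients in $\omega^j$ factors through $\cG^{(j)}$, and $g\mapsto\kappa_g$ induces an isomorphism $\cG^{(1)}\simeq\Hom(U,\mu_p)$.

We will choose $n\geq1$ and $g_1,\dots,g_n\in\cG$ with
\begin{equation}\label{eq:kappa}
\kappa_{g_1}\cdots\kappa_{g_n}=\kappa.
\end{equation}
Given these, pick distinct primes $\ell_i\notin S$ and primes $\lambda_i\mid\ell_i$ of $\widetilde K$ with Frobenius $g_i$. The $q$-th power residue symbol at $\lambda_i\cap K$ is a character of $\Z_{\ell_i}^\times$ of order $q$, equal to $\kappa_{g_i}$ on $U$. The inverses of these symbols and the $\chi_v$ define a character of $\prod_{v\in S}\Q_v^\times\times\prod_{\ell\notin S}\Z_\ell^\times$ that is trivial on $U$. This is an admissible character $\chi$ of order $q$ with the prescribed components at $S$.

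Our proof that $\Sel(\chi)=0$ will use only the $g_i$, and not the choice of the $\lambda_i$. Part (2) of Theorem \ref{thm:selmer} then follows with $\ell_0=\ell_n$: we may replace $\ell_n$ by any new prime with the same Frobenius in $\widetilde K(r^{1/q}:r\in Z)$.

We need two observations.
\begin{enumerate}
\item[(i)] Given two spaces of homomorphisms from a group to $\F_p$, both of dimension at least $r$, there are $r$ group elements at which evaluation maps each space onto $\F_p^r$. This follows by induction, because a group is not the union of two proper subgroups.
\item[(ii)] Suppose that evaluation at the $g_i$ with $i\in I$ maps $\cX$ onto $C^I$. If $y\in\cY_\chi$ is unramified at $\ell_i$ for all $i\notin I$, then $y\in\cY$ and $y(g_i)=0$ for every $i$. Indeed, reciprocity gives $\sum_{i\in I}\langle x,y\rangle_{\ell_i}=0$ for all $x\in\cX$, so $y$ is unramified at every $\ell_i$. By Lemma \ref{lem:local}(3) it is then locally trivial there. If all $g_i$ lie in $H$, the same holds with $\cX$ and $\cY$ exchanged.
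\end{enumerate}

\emph{Case (a), $p=2$.} Here $H=\cG$ and $\dim\cX=\dim\cY=:r$. Choose $g_1,\dots,g_r$ by (i), and then $g_{r+1}$ satisfying \eqref{eq:kappa}. The class $\psi$ lies in $\cY_\chi$ by Lemma \ref{lem:local}(2), and it is ramified at $\ell_{r+1}$. By (ii), no non-zero element of $\cY_\chi$ is unramified at $\ell_{r+1}$. Hence $\dim\cY_\chi=1$. By \eqref{eq:GW}, $\dim\cX_\chi=1$, and \eqref{eq:bound} gives $\Sel(\chi)=0$.

\emph{Case (a), $p$ odd.} Again $H=\cG$. If $\dim\cX=r$, then $\dim\cY=r+1$. Choose $g_1,\dots,g_r$ by (i). The classes in $\cY$ vanishing at all of them form a line. Condition \eqref{eq:kappa} fixes only the component of $g_{r+1}$ in $\cG^{(1)}$. We choose its component in $\cG^{(0)}$ so that this line does not vanish at $g_{r+1}$. By (ii) with the roles exchanged, $\cX_\chi=0$. Then $\dim\cY_\chi=1$, and $\Sel(\chi)=0$.

\emph{Case (b).} The kernel of restriction from $\cX$ to $H$ is the image of $H^0(\Q,C')$, which has dimension $h^0(C')$. Indeed, a class in this kernel is proportional to $\xi$. For odd $p$ it can be non-zero only if $C\simeq\Hom(C',C)$, that is, if $C'$ is trivial. Whenever $C'$ is trivial, $\xi$ spans the image of $H^0(\Q,C')$.

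Put $r=\dim\cX-h^0(C')$. By \eqref{eq:GW}, $\dim\cY=r+k-h^0(C)\geq r+1$. So the restriction of $\cY$ to $H$ has dimension at least $r$, and we can choose $g_1,\dots,g_r\in H$ by (i). The complement of $H$ generates $\cG$. Hence we can choose $g_{r+1},\dots,g_{r+k-1}\notin H$ so that the space $\cY'$ of classes in $\cY$ vanishing at $g_1,\dots,g_{r+k-1}$ has dimension $1-h^0(C)$.

It remains to find $g=g_{r+k}\notin H$ that satisfies \eqref{eq:kappa} and at which no non-zero class of $\cY'$ vanishes. If $p=2$, then $\cY'=0$, and we take any $g$ satisfying \eqref{eq:kappa}. Since $\kappa(\Delta)^2=1$, an even number of the $g_i$ lie outside $H$. As $k$ is even, $g\notin H$.

If $p$ is odd, \eqref{eq:kappa} fixes the component of $g$ in $\cG^{(1)}$. Should $\xi$ factor through $\cG^{(1)}$ and vanish on this component, we replace $g_{r+1}$ by its square, which makes $\xi(g)\neq0$. If $\cY'\neq0$, then $C'\not\simeq\mu_p$, so $\cY'$ factors through a different eigenspace. The other components of $g$ are free. We choose them so that neither $\xi$ nor a generator of $\cY'$, if there is one, vanishes at $g$.

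For every $p$, Lemma \ref{lem:local}(3) and (ii) with $I=\{1,\dots,r\}$ now give $\cY_\chi=0$. The new primes increase $u$ by $k$. So $\dim\cX_\chi=h^0(C)+h^0(C')$ by \eqref{eq:GW}, and $\Sel(\chi)=0$.

\emph{Case (c).} Here $h^0(C)=h^0(C')=0$ and $\dim\cX=\dim\cY=:r$. We may assume that $r\geq1$. For if $r=0$, take a prime $\ell\notin S$ that splits completely in $L$. By the Greenberg--Wiles formula, dropping the condition at $\ell$ in the definition of $\cX$ produces a class $x$ ramified at $\ell$. View its localization as a homomorphism to $\F_p$, and add $\ell$ to $S$ with $\chi_\ell=\zeta^x$. The new datum has $u=0$ and $r=1$.

The module $\Hom(C',C)$ is not isomorphic to $C$, since $C'$ is non-trivial. It is not isomorphic to $C'$, since $C$ is odd. So $\cX$ and $\cY$ restrict injectively to $H$, and we choose $g_1,\dots,g_r\in H$ by (i). Now change the component of $g_1$ in $\cG^{(1)}$ to achieve \eqref{eq:kappa}. This does not affect the values of $\cX$ or $\cY$.

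The new $g_1$ still lies in $H$. This needs proof only if $L=K(a^{1/p})\neq K$ with $a\in U$. In that case each $\chi_v$ is trivial or $v$ splits completely in $L$, so $\kappa(a)=1$ and $\xi(g_1)=\sum_i\xi(g_i)=0$. Finally, (ii) gives $\cX_\chi=\cY_\chi=0$, so $\Sel(\chi)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:selmer} for odd $p$}
If $E[p]$ has an odd stable line, divide by it, and repeat. The dual isogenies have even kernels, so the composite isogenies are cyclic. The process stops, because the isogeny class is finite and $\mathrm{End}_\Q(E)=\Z$. We reach a curve $E_0$ with an even stable line $C_0$ and no odd one. In particular $E_0[p]$ is not semisimple.

If $u^0(E_0,C_0)\leq-2$, then (b) applies to $E_0$ and the trivial datum. Otherwise take $E=E_0/C_0$, and let $C$ be the kernel of the dual isogeny. This line is odd. By Lemma \ref{lem:parity}, $u^0(E,C)$ is even and at most $0$. If $M$ is not semisimple, then (b) or (c) applies to the trivial datum.

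Suppose that $M$ is semisimple. For each prime $v\mid N$ we let $\chi_v$ be either trivial or unramified of order $p$. In the second case cup product with $\psi_v$ is injective on $H^0(\Q_v,M)$, which is a direct summand of $M$. Lemma \ref{lem:local}(2) then gives
\begin{equation}\label{eq:unram}
u_v=0\quad(v\neq p),\qquad u_p\in\{0,1\}.
\end{equation}
Since $C$ is an odd power of $\omega$, we have $u_\infty=0$ and $h^0_p(C)=0$. For trivial $\chi_v$ we therefore have $u_v\geq-1$ if $v\neq p$, and $u_p\geq0$.

Start with all $\chi_v$ non-trivial, so that $u\geq0$, and make them trivial one at a time. Each step lowers $u$ by at most one, and at the end $u\leq0$. So some datum has $u=0$, and (a) or (c) applies. \qed

\subsection{Proof of Theorem \ref{thm:selmer} for $p=2$}
The primes used in Proposition \ref{prop:choose} are $1$ modulo $4$, so they cannot detect the class $-1$. We deal with this class, and adjust $u$, by putting primes $\ell\equiv3\pmod4$ into the datum. Let $\Delta'$ be the minimal discriminant of $E'=E/C$. For $\ell\nmid N$, define $\beta,\gamma\in\{0,1\}$ by $(\frac\Delta\ell)=(-1)^\beta$ and $(\frac{\Delta'}\ell)=(-1)^\gamma$.

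\begin{lem}\label{lem:three}
Let $\ell\nmid N$ and $\ell\equiv3\pmod4$, and let $\chi_\ell$ be ramified.
\begin{enumerate}
\item If $\chi_\ell$ has order $2$, then $u_\ell=\beta-\gamma$. If it has order $4$, then $u_\ell=\beta\gamma$.
\item If $\chi_\ell$ has order $2$ and $\beta=0$, then $-1\notin\cK^C_\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose a basis $e_1,e_2$ of $T$ with $e_1$ reducing to a generator of $C$. The kernel of $T_{\chi_\ell}\to C'$ is $T'=\cO e_1\oplus\cO\epsilon e_2$. We have $u_\ell=1-\dim\cK_\ell^{C'}$, and the sequence
\[ 0\to C'\to H^1(\Q_\ell,T')\to H^1(\Q_\ell,T_{\chi_\ell})\to\cK_\ell^{C'}\to0 \]
is exact. Hence $u_\ell=\len H^1(\Q_\ell,T')-\len H^1(\Q_\ell,T_{\chi_\ell})$.

Inertia acts on either lattice $W$ through a surjection onto $\pm1$. So $H^1(\Q_\ell,W)\simeq H^0(\Q_\ell,W\otimes\Q_2/\Z_2)$ is isomorphic to the kernel of $\mathrm{Frob}-1$ on $W/2W$. The matrix of Frobenius on $T$ has odd diagonal entries, upper right entry $\beta$ modulo $2$, and lower left entry $2\gamma$ modulo $4$. Put $s=0$ if $\chi_\ell$ has order $2$, and $s=1$ otherwise. On $T_{\chi_\ell}/2$ and on $T'/2$, the operator $\mathrm{Frob}-1$ has the matrices
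\[ \begin{pmatrix}\epsilon s&(1+\epsilon s)\beta\\0&\epsilon s\end{pmatrix}
\qquad\text{and}\qquad
\epsilon\begin{pmatrix}s&\beta\\\gamma&s\end{pmatrix}. \]
The first kernel has length $4$ if $s=\beta=0$, and length $2$ otherwise. The second has length $2$ plus the corank of $\left(\begin{smallmatrix}s&\beta\\\gamma&s\end{smallmatrix}\right)$ over $\F_2$. This proves (1).

In (2), $G_{\Q_\ell}$ acts trivially on $T_{\chi_\ell}/2$. For $t\in T$, the cocycle $\sigma\mapsto(\chi_\ell(\sigma)\sigma t-t)/2$ takes the value $-t$ on a generator of tame inertia. So restriction to inertia maps the two-dimensional space $\cK_\ell$ onto $M$, and $\cK_\ell$ contains no non-zero unramified class. As $H^1(\Q_\ell,C)$ injects into $H^1(\Q_\ell,M)$, the same is true of $\cK_\ell^C$. The class $-1$ is unramified and non-zero.
\end{proof}

Every character in the lemma satisfies $\chi_\ell(-4)=-1$ and $\chi_\ell(\Delta)=\pm1$. At the real place, exactly one of $\cK_\infty^C$ and $\cK_\infty^{C'}$ is non-zero. If $\cK_\infty^C\neq0$, then $E(\R)\to E'(\R)$ is not surjective, so $\Delta'>0$. Likewise $\cK_\infty^{C'}\neq0$ implies $\Delta>0$.

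\emph{Suppose that some curve in the isogeny class has full rational $2$-torsion.} For such a curve, $\cK_\infty$ is a line in $H^1(\R,M)=M$. So there is a unique $C$ with $\cK_\infty^C\neq0$. Divide by $C$, and repeat as long as the quotient has full rational $2$-torsion. Since $\cK_\infty^{C'}=0$, no step is the dual of the preceding one, and the process stops. We obtain $(E,C)$ such that $\Delta$ is a square, $\cK_\infty^C\neq0$, and $\Delta'$ is a positive non-square. In particular $u_\infty=0$, and $-1\notin\cY$ for every datum.

Take $\chi_v$ unramified of order $4$ at all primes $v\mid N$. Then \eqref{eq:unram} holds, with the same proof. Add one prime $\ell\equiv3\pmod4$ with $\gamma=u_2$, and let $\chi_\ell$ be ramified of order $2$. Lemma \ref{lem:three} gives $u=0$ and $-1\notin\cX$. Also $\kappa(-4)=\chi_2(2)^2\chi_\ell(-4)=1$. So (a) applies.

\emph{Suppose that no curve in the class has full rational $2$-torsion.} Then $\Delta$ and $\Delta'$ are non-squares, and one of them is positive. Exchanging $E$ and $E'$ if necessary, we assume $\Delta>0$, so that $L\neq K$. We take $\chi_v=1$ for $v\mid N$ and add an even number of primes $\ell\equiv3\pmod4$. This ensures that $\kappa(-4)=1$ and $\kappa(\Delta)=\pm1$.

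If $\Delta\Delta'$ is a square, both discriminants are positive, and by Lemma \ref{lem:parity} we may also assume $u^0(E,C)\leq0$. Add two primes with $\beta=\gamma=0$, with characters of order $2$. At these primes $\cK_\ell^C$ is a line spanned by a ramified class. So $-1$ lies neither in $\cK_\ell^C$ nor in its annihilator $\cK_\ell^{C'}$. As $u=u^0(E,C)$ is even and at most $0$, (b) applies.

If $\Delta\Delta'$ is not a square, then $-1$ and $\Delta'$ are both non-squares in $\Q(\sqrt\Delta)$. So there are infinitely many primes $\ell\equiv3\pmod4$ with $\beta=0$ and $\gamma=1$. Add a large odd number $j$ of them, with characters of order $2$. Then $-1\notin\cX$. Add one more prime $\ell\equiv3\pmod4$ with $\beta=1$, where $\chi_\ell$ has order $2$ if $\gamma=0$ and order $4$ if $\gamma=1$. At this prime $u_\ell=1$, so $\cK_\ell^{C'}=0$ and $-1\notin\cY$. Now $u=u^0(E,C)-j+1$ is even and at most $0$, and (b) applies. \qed

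\section{From Selmer groups to $L$-values}\label{sec:converse}
In this section $p$ is exceptional and $L(E,1)\neq0$. We prove the following statement.

\begin{thm}\label{thm:converse}
Let $\chi$ be an admissible character of $p$-power order such that $\Sel(\chi)$ is killed by $p^j$. Then $L(E,\chi,1)\neq0$. Moreover $\ord_p(L(E,\chi,1)/\Omega_E)$ is bounded above in terms of $E$, $N$, $j$, the order of $\chi$, and the number of primes dividing its conductor.
\end{thm}

We compare Kato's class with a basis of a determinant over a group ring. This is the method used for quadratic twists by Burungale and Tian \cite{BT-two}, following OpenAI, and the underlying principle goes back to Greenberg and Vatsal \cite{GV}. Bounded denominators suffice in \cite{BT-two}. We need the ratio to be a unit, so we keep track of every power of $p$.

\subsection{Kato's classes}
Let $\Q_{\mathrm{cyc}}$ be the cyclotomic $\Z_p$-extension of $\Q$, let $\Gamma$ be its Galois group, and put $\Lambda=\Z_p[[\Gamma]]$. For squarefree $m$ prime to $N$, let $G_m$ be the Galois group of the maximal real subfield of $\Q(\mu_m)$ of $p$-power degree. Let $\Sigma$ be the set of primes dividing $Nm$, and let $G_\Sigma$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma$ and $\infty$. We write $L_\Sigma$ for an $L$-function without its Euler factors at $\Sigma$.

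The ring $R=R_m=\Lambda[G_m]$ is local, and $G_\Sigma$ acts on it through the tautological character. The ring $R_{(p)}=\Lambda_{(p)}[G_m]$ is local too. A character $\chi$ of $G_m$ gives a quotient $\Lambda_\chi=\Z_p[\chi][[\Gamma]]$ of $R$. For a prime $\ell\nmid Nm$ with Frobenius $\sigma_\ell$, put $P_\ell=1-a_\ell\ell^{-1}\sigma_\ell+\ell^{-1}\sigma_\ell^2\in R$, where $a_\ell=\ell+1-\#E(\F_\ell)$.

For a character $\phi$ of finite order, we compute $\exp^*$ on $H^1(\Q_p,V_\phi)$ after restricting to a field over which $\phi$ is trivial. It takes values in $\overline\Q_p\,\omega_E$, and its kernel is $H^1_f$.

\begin{prop}[Kato]\label{prop:kato}
For a suitable curve $E$ in the isogeny class, there are classes $z_m\in H^1(G_\Sigma,T\otimes R)[1/\nu]$ with the properties below. Here $\nu\in R$ is a unit of $R_{(p)}$ that vanishes at no character of finite order.
\begin{enumerate}
\item For each character $\phi$ of $\Gamma\times G_m$ of finite order, the specialization $z_\phi\in H^1(G_\Sigma,V_\phi)$ satisfies $\exp^*(z_\phi)=L_\Sigma(E,\phi,1)\,\Omega_E^{-1}\,\omega_E$.
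\item The image of $z_{m\ell}$ under $R_{m\ell}\to R_m$ is $P_\ell z_m$.
\item Let $\mathfrak p\not\ni p$ be a height one prime of $\Lambda_\chi$, and put $\mathbb T=T\otimes\Lambda_\chi$. Then $H^1(G_\Sigma,\mathbb T)_{\mathfrak p}$ is free of rank one, it contains the image of $z_m$, and
\[ \len H^2(G_\Sigma,\mathbb T)_{\mathfrak p}\leq\len\bigl(H^1(G_\Sigma,\mathbb T)_{\mathfrak p}/z_m\bigr)+\len H^2(\Q_p,\mathbb T)_{\mathfrak p}. \]
\end{enumerate}
\end{prop}
Appendix \ref{app} derives this from \cite{Kato}. Theorem \ref{thm:converse} is invariant under isogeny, so we work with this curve for the rest of the section.

\subsection{The determinant}
For $B=R$, $\Lambda_\chi$ or $\Z_p[\chi]$, let $\bC_B$ be the mapping fibre of
\[ R\Gamma(G_\Sigma,T\otimes B)\longrightarrow\tau_{\geq2}R\Gamma(\R,T)\otimes_{\Z_p}B. \]
The target is zero unless $p=2$. By Poitou--Tate duality, $\bC_B$ has cohomology only in degrees $1$ and $2$. Its $H^1$ is $H^1(G_\Sigma,T\otimes B)$, and its $H^2$ is the kernel of the surjection $H^2(G_\Sigma,T\otimes B)\to H^2(\R,T\otimes B)$.

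The complex $\bC_B$ is a successive extension of the cohomology with compact support, the local cohomology at the primes of $\Sigma$, and $\tau_{\leq1}R\Gamma(\R,T)\otimes B$. Hence it is perfect, and $\bC_B=\bC_R\otimes^{\mathbf L}_RB$ \cite[Proposition 1.6.5]{FK}.

\begin{lem}\label{lem:mu}
The complex $\bC_R\otimes_RR_{(p)}$ is quasi-isomorphic to a free module of rank one in degree $1$.
\end{lem}
\begin{proof}
We first show, as in \cite{CS}, that $H^2(\bC_\Lambda)$ is finitely generated over $\Z_p$. The field $L=\Q(\mu_q,E[p])$ is cyclic of degree $1$ or $p$ over $\Q(\mu_q)$. So its cyclotomic $\mu$-invariant is zero \cite{FW,Iwasawa}. Restriction to $L\Q_{\mathrm{cyc}}$ shows that only finitely many classes in $H^1(\Q_{\mathrm{cyc}},E[p])$ are unramified at all finite places. There are only finitely many places of $\Q_{\mathrm{cyc}}$ above $\Sigma$. Hence the fine Selmer group of $E$ over $\Q_{\mathrm{cyc}}$, with no condition at infinity, has finite $p$-torsion. The groups $H^2(\Q_\ell,T\otimes\Lambda)$ are finitely generated over $\Z_p$, so the claim follows from Poitou--Tate duality.

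Next, $H^1(\bC_\Lambda)$ has no $p$-torsion, because $H^0(G_\Sigma,E[p]\otimes\Lambda)=0$. Thus the derived reduction of $\bC_R$ to the common residue field of $R_{(p)}$ and $\Lambda_{(p)}$ is concentrated in degree $1$. It has dimension one by the global Euler characteristic formula. The lemma follows since $R_{(p)}$ is local.
\end{proof}

By the lemma, $\det_R^{-1}\bC_R$ is a free $R$-submodule of $H^1(\bC_R)\otimes_R R_{(p)}$ that spans it. Choose a basis $b_m$ of this submodule and write
\[ z_m=\theta_mb_m,\qquad\theta_m\in R_{(p)}. \]
Adding a prime $\ell$ to $\Sigma$ extends $\bC_R$ by the complex $\mathrm{Frob}_\ell-1:T(-1)\otimes R\to T(-1)\otimes R$, placed in degrees $1$ and $2$. This multiplies $\det^{-1}_R\bC_R$ by $P_\ell$. By Proposition \ref{prop:kato}(2),
\begin{equation}\label{eq:compat}
\text{the image of $\theta_{m\ell}$ lies in $R_m^\times\,\theta_m$.}
\end{equation}

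\begin{prop}\label{prop:integral}
We have $\theta_m\in R_m$.
\end{prop}
\begin{proof}
The ring $R$ is free over $\Lambda$, so $R=R_{(p)}\cap R[1/p]$. Also $R[1/p]$ is a product of rings $\Lambda_\chi[1/p]$. By Proposition \ref{prop:kato}(3), the order of a pole of $\theta_m$ at $\mathfrak p$ is at most $\len H^2(\Q_p,T\otimes\Lambda_\chi)_{\mathfrak p}$. If these local terms vanish for all $m$ and $\chi$, we are done.

By local duality, a non-zero local term requires $V_{\bar\chi}$ to have invariants over $\Q_p\Q_{\mathrm{cyc}}$. This does not happen if $E$ has potentially good reduction at $p$ \cite[\S13.13]{Kato}. Otherwise $E/\Q_p$ is the twist of a Tate curve by a character $\eta$ with $\eta^2=1$, and the invariants can only be the line $\Q_p(1)\otimes\eta\bar\chi$. The extension $\Q_p\Q_{\mathrm{cyc}}/\Q_p$ is totally ramified. So invariants occur for just one value $s$ of $\chi(p)$. This value is a $p$-power root of unity in $\Z_p$, so $s=\pm1$. The local term then has characteristic ideal $(\varpi)$ in $\Lambda_\chi[1/p]$, where $\varpi\in\Lambda$ is a distinguished polynomial of degree one that is independent of $m$ and $\chi$.

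Thus $\varpi\theta_m\in R_m$. Let $\rho_m$ be its image in $R_m/\varpi=\Z_p[G_m]$. We have $\chi(\rho_m)=0$ unless $\chi(p)=s$, so $\rho_m$ is invariant under multiplication by $\sigma_p^2$.

Given $n$, choose a prime $\ell\nmid Nm$ such that the order of $p$ modulo $\ell$ is divisible by a very large power of $p$. Then $\sigma_p^2$ generates a subgroup of $G_{m\ell}$ whose intersection with the kernel of $G_{m\ell}\to G_m$ has order at least $p^n$. So the image of $\rho_{m\ell}$ in $\Z_p[G_m]$ is divisible by $p^n$. By \eqref{eq:compat}, so is $\rho_m$. As $n$ is arbitrary, $\rho_m=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:converse}}\label{subsec:special}
Let $\chi$ be a character of $G_m$ with $\Sel(\chi)$ finite, and let $\pi$ be a uniformizer of $\cO=\Z_p[\chi]$. The module $H^1_s=H^1(\Q_p,T_\chi)/H^1_f(\Q_p,T_\chi)$ is free of rank one. Poitou--Tate duality gives an exact sequence
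\begin{multline*}
0\to H^0(\Q,A_\chi)\to H^1(G_\Sigma,T_\chi)\to H^1_s\to\Sel(\bar\chi)^\vee\to H^2(G_\Sigma,T_\chi)\\
\to H^2(\R,T_\chi)\oplus\bigoplus_{\ell\in\Sigma}H^0(\Q_\ell,A_{\bar\chi})^\vee\to H^0(\Q,A_{\bar\chi})^\vee\to0.
\end{multline*}
So $H^1(\bC_\cO)$ has rank one and $H^2(\bC_\cO)$ is finite. It follows that $\bC_R$, localized at the kernel of $\chi:R\to\cO$, is a free module of rank one in degree $1$. We may therefore specialize the definition of $\theta_m$ to obtain
\begin{equation}\label{eq:special}
z_\chi=\chi(\theta_m)\,b_\chi,
\end{equation}
where $b_\chi$ is a basis of $\det^{-1}_\cO\bC_\cO\subset H^1(G_\Sigma,V_\chi)$.

This determinant is $\pi^h$ times the image of $H^1(G_\Sigma,T_\chi)$, where $h=\len H^2(\bC_\cO)-\len H^0(\Q,A_\chi)$. Taking lengths in the exact sequence, we find that the image of $b_\chi$ generates $\pi^{i(\chi)}H^1_s$, where
\begin{equation}\label{eq:index}
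i(\chi)=\len\Sel(\chi)+\sum_{\ell\in\Sigma}\len H^0(\Q_\ell,A_\chi)-2\len H^0(\Q,A_\chi).
\end{equation}

First take $\chi=1$. Put $e_\ell=\#\widetilde E_{\mathrm{ns}}(\F_\ell)/\ell$, so that $L_\Sigma(E,1)=L(E,1)\prod_{\ell\in\Sigma}e_\ell$. For $\ell\neq p$, the order of $H^0(\Q_\ell,A_1)$ is $c_\ell e_\ell$ up to a $p$-adic unit.

At $p$, the lattice $\exp^*(H^1_s)$ is dual to the image of $E(\Q_p)$ under the logarithm. It is computed in this way in \cite[Proposition 3.5.1]{Rubin}, and for additive reduction in \cite[\S2]{KiN}. A volume count covers all cases. The group $E(\Q_p)$ has volume $c_pe_p$ for $|\omega_E|$, and the logarithm preserves volume locally and has kernel $E(\Q_p)_{\mathrm{tors}}$. Hence
\[ \exp^*(H^1_s)=\frac{c_pe_p}{\#E(\Q_p)_{\mathrm{tors}}}\,\Z_p\,\omega_E. \]
Together with \eqref{eq:index}, this gives
\[ \exp^*(b_1)\in\frac{\#\Sha(E/\Q)\prod_{\ell\in\Sigma}c_\ell e_\ell}{\#E(\Q)^2}\,\Z_p^\times\,\omega_E=\frac{L_\Sigma(E,1)}{\Omega_E}\,\Z_p^\times\,\omega_E, \]
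where $b_1$ is the specialization at the trivial character and the equality is Theorem \ref{thm:bsd}. By \eqref{eq:special} and Proposition \ref{prop:kato}(1), the augmentation of $\theta_m$ is a unit. Since $R_m$ is local and contains $\theta_m$, we conclude that $\theta_m\in R_m^\times$.

Now let $\chi$ be as in the theorem, and let $m$ be its conductor. The image of $z_\chi$ generates $\pi^{i(\chi)}H^1_s$, so $L(E,\chi,1)\neq0$. It remains to bound the valuation. The lattice $\exp^*(H_s^1)$, and the terms of \eqref{eq:index} and the Euler factors at primes dividing $N$, take finitely many values once the order of $\chi$ is fixed. For $\ell\mid m$, the group $H^0(\Q_\ell,A_\chi)$ is killed by $p$. Finally, $\Sel(\chi)$ is killed by $p^j$, and $\dim\Sel(\chi)[\pi]\leq\dim H^1(G_\Sigma,E[p])$ is bounded in terms of $E$, $N$ and $\#\Sigma$. \qed

\section{Proofs of the main theorems}\label{sec:proofs}
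It remains to pass to characters of arbitrary order. From now on $N$ is also divisible by $d$.

\subsection{Modular symbols}
For admissible $\chi$ put $\cL(\chi)=D\,\tau(\bar\chi)L(E,\chi,1)/\Omega_E$. Here $\tau$ is the Gauss sum, which is a unit at the primes dividing $d$, and $D$ is a common denominator for the modular symbols of $E$.

Let $Q$ be a finite set of primes dividing neither $N$ nor the conductor of $\chi$. Birch's formula and the Hecke relations \cite[\S1]{MT} give an element $\Theta_Q\in\Z[\chi][\prod_{\ell\in Q}\F_\ell^\times]$ such that, for every even character $\eta$ of this group,
\begin{equation}\label{eq:MT}
\eta(\Theta_Q)=\cL(\chi\eta)\prod_{\ell\in Q,\ \ell\nmid\operatorname{cond}\eta}\bigl(a_\ell-\chi\eta(\ell)-\overline{\chi\eta}(\ell)\bigr).
\end{equation}
Given characters $\eta_1,\dots,\eta_n$ and $I\subseteq\{1,\dots,n\}$, write $\eta_I=\prod_{i\in I}\eta_i$. Suppose that the $\eta_i$ take values in the powers of a $p$-power root of unity $\zeta$. From $\sum_I(-1)^{\#I}\eta_I=\prod_i(1-\eta_i)$ we get, for every $p$-integral group ring element $\Theta$,
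\begin{equation}\label{eq:diff}
\ord_p\Bigl(\sum_I(-1)^{\#I}\eta_I(\Theta)\Bigr)\geq n\ord_p(1-\zeta).
\end{equation}

The next lemma is a form of the propagation principle of \cite{KrN}. We include its short proof.

\begin{lem}\label{lem:orderly}
Let $\chi$ be admissible with $L(E,\chi,1)\neq0$, and let $p^e\mid d$ with $e\geq1$. Suppose that $a_\ell-\chi(\ell)-\bar\chi(\ell)$ is a $p$-adic unit for all $\ell$ in a set $\mathcal P$ of primes $\ell\equiv1\pmod{2p^e}$ of positive density. Then $L(E,\chi\eta,1)\neq0$ for $\gg X/\log X$ admissible characters $\eta$ of order $p^e$ whose conductor is at most $X$ and prime to that of $\chi$.
\end{lem}
\begin{proof}
Remove from $\mathcal P$ the primes dividing $N$ or the conductor of $\chi$. For $\ell\in\mathcal P$ fix a character $\eta_\ell$ modulo $\ell$ of order $p^e$. It is even. Consider the finite sets $Q\subset\mathcal P$ such that $\cL(\chi\eta_I)=0$ for every non-empty $I\subseteq Q$. By \eqref{eq:MT} and \eqref{eq:diff}, their size is bounded in terms of $\ord_p\cL(\chi)$. Take a maximal one. For every $\ell\in\mathcal P\smallsetminus Q$ there is then some $I\subseteq Q$ with $\cL(\chi\eta_I\eta_\ell)\neq0$.
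\end{proof}

\subsection{Prime power order}
\begin{prop}\label{prop:primepower}
Suppose that $L(E,1)\neq0$ and $q\mid p^e\mid d$. Then $L(E,\chi,1)\neq0$ for $\gg X/\log X$ admissible characters $\chi$ of order $p^e$ and conductor at most $X$.
\end{prop}
\begin{proof}
Suppose that every element of $G_{\Q(\mu_{2p^e})}$ has trace $2$ on $E[p]$. Then this group acts through a $p$-group. So does $G_{\Q(\mu_p)}$, and $p$ is exceptional. Hence, if $p$ is not exceptional, the Chebotarev theorem lets us apply Lemma \ref{lem:orderly} with $\chi=1$.

Let $p$ be exceptional. By Theorem \ref{thm:converse}, the characters $\chi'$ of Theorem \ref{thm:selmer} satisfy $\ord_p\cL(\chi')\leq B$, with a constant $B\geq0$ independent of $Z$ and $\ell$. This settles the case $p^e=q$.

Suppose that $p^e>q$. Let $\zeta$ have order $q$, and put $\delta=\ord_p(1-\zeta)\leq\frac12$. Fix integers $n>B/\delta$ and $j\geq\max(3n,e+1)$. With $\chi$ as in Theorem \ref{thm:selmer}, choose distinct primes $r_1,\dots,r_n$ and then $s_1,\dots,s_n$, and characters $\eta_i$ modulo $r_i$ of order $q$, such that:
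\begin{itemize}
\item all $2n$ primes split completely in $\Q(E[p^j])$, do not divide $N$, and have $\chi$-value $\zeta$;
\item $\eta_i(s_i)=\zeta^{-1}$, and $\eta_i(s_k)=1$ for $k\neq i$.
\end{itemize}
This is possible because the fields involved are ramified at disjoint sets of primes. Let $Q$ be the set of these $2n$ primes. Each $r\in Q$ satisfies $r\equiv1$ and $a_r\equiv2\pmod{p^j}$. Let $G\simeq(\Z/p^e)^{2n}$ be the largest quotient of $\prod_{r\in Q}\F_r^\times$ of exponent $p^e$. All its characters are even.

Take any $\chi'$ given by Theorem \ref{thm:selmer} for $Z=Q$, with conductor prime to $Q$. We claim that $\cL(\chi'\eta)\neq0$ for some character $\eta$ of $G$ of order $p^e$. The character $\chi'\eta$ then has order $p^e$, and its conductor is a bounded multiple of $\ell$. So the claim proves the proposition.

Suppose that the claim is false, and let $\Theta$ be the image in $\Z_p[\zeta][G]$ of the element $\Theta_Q$ for $\chi'$. Every character that is non-trivial on $G[p]$ kills $\Theta$. So $\Theta$ is invariant under $G[p]$, and its image in the group ring of $G/G[p]$ is divisible by $p^{2n}$. The $\eta_i$ factor through $G/G[p]$. By \eqref{eq:diff},
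\[ \ord_p\Bigl(\sum_I(-1)^{\#I}\eta_I(\Theta)\Bigr)\geq2n+n\delta. \]
If $i\in I$, then $\chi'\eta_I(s_i)=1$. So \eqref{eq:MT} contains the factor $a_{s_i}-2$, and $\ord_p\eta_I(\Theta)\geq j\geq3n$. The term with $I=\emptyset$ must therefore have valuation at least $2n+n\delta$. But this term is $\cL(\chi')\prod_{r\in Q}(a_r-\zeta-\zeta^{-1})$, and each factor of the product has valuation $2\delta\leq1$. Its valuation is thus at most $B+2n$, contradicting the choice of $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rank0}}
Since $d\geq3$, there is a prime $p$ for which $q\mid d$. Proposition \ref{prop:primepower} gives $\gg X/\log X$ non-vanishing admissible twists whose order is the $p$-part of $d$. We add the other prime powers $r^e\,\|\,d$ one at a time.

Let $\chi\neq1$ be one of the characters already found. Its order is prime to $r$ and its conductor is prime to $N$. So a positive density of primes $\ell$ split completely in $\Q(E[r],\mu_{2r^e})$ and have $\chi(\ell)\neq1$. For these primes,
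\[ a_\ell-\chi(\ell)-\bar\chi(\ell)\equiv(1-\chi(\ell))(1-\bar\chi(\ell))\pmod r \]
is an $r$-adic unit. Lemma \ref{lem:orderly}, applied at $r$, multiplies the order by $r^e$ and again gives $\gg X/\log X$ admissible characters. \qed

\subsection{Proof of Theorem \ref{thm:even}}
By \cite{FH}, there is a quadratic character $\chi_0$ with $L(E,\chi_0,1)\neq0$. Apply the preceding proof to the twist of $E$ by $\chi_0$, taking $N$ divisible by the conductor of $\chi_0$. This gives $\gg X/\log X$ admissible $\chi$ of order $d$ with $L(E,\chi_0\chi,1)\neq0$. The conductors of $\chi_0$ and $\chi$ are coprime and $d$ is even, so $\chi_0\chi$ has order $d$. \qed

\section{Examples}
\subsection{Congruent number curves}
The prime $2$ is exceptional for every curve $y^2=x^3-n^2x$. Theorem \ref{thm:even} gives infinitely many non-vanishing twists of each of the orders $4,8,16,\dots$, whatever the rank of the curve. These curves have CM, so \cite{BF} can be used in place of \cite{OAI}.

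\subsection{The curve $X_0(11)$}
Take $E=X_0(11)$, $p=5$ and $N=55$. Then $L(E,1)\neq0$ and $E[5]\simeq\mu_5\oplus\Z/5$. Let $C=\mu_5$, so that $E/C=X_1(11)$, and take the trivial datum. The Tamagawa numbers of $E$ and $E/C$ at $11$ are $5$ and $1$, so $\cK_{11}^C=0$. The group $\cK_5^C$ consists of the classes of units. Hence $u=0$ and $\cX=0$, and $\cY$ is spanned by a quintic character of conductor $11$.

Case (a) of Proposition \ref{prop:choose} now needs a single prime. Let $\ell\equiv1\pmod5$ be a prime with $\ell\not\equiv0,\pm1\pmod{11}$ such that $5$ and $11$ are fifth powers modulo $\ell$. By Theorem \ref{thm:converse}, $L(E,\chi,1)\neq0$ for the quintic characters $\chi$ of conductor $\ell$.

\appendix
\section{Normalizing Kato's classes}\label{app}
We prove Proposition \ref{prop:kato}. Some care is needed with a factor of $2$.

\subsection{The lattice and the period}
Let $f_E$ be the newform attached to $E$. Kato's lattice $V_\Z(f_E)$ is the image of the integral cohomology of the open modular curve. It is generated by the classes $\delta(f_E,1,\alpha)$ of the Manin symbols, $\alpha\in\mathrm{SL}_2(\Z)$ \cite[\S6.3 and Theorem 13.6]{Kato}. Its $p$-adic completion is Galois stable. As in \cite{Wuthrich}, we can therefore choose $E$ in its isogeny class, and scale the identification of all realizations by a rational number, so that
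\[ V_\Z(f_E)\otimes\Z_{(p)}=H^1(E(\mathbb C),\Z_{(p)}),\qquad V_{\Z_p}(f_E)(1)=T. \]
Let $\gamma$ generate the part of $H^1(E(\mathbb C),\Z)$ fixed by complex conjugation. Its value on the cycle $E(\R)$, oriented by $\omega_E$, is $\pm2$, whether $E(\R)$ has one component or two. With the right choice of sign, the period map thus satisfies
\begin{equation}\label{eq:period}
\operatorname{per}(\omega_E)^+=\tfrac12\Omega_E\,\gamma.
\end{equation}

\subsection{The classes}
Let $\mathbb H$ be the Iwasawa cohomology of $T$ in degree one for the tower $\Q(\mu_{mp^n})$, with ramification restricted to $\Sigma$. Fix $c>1$ prime to $6m$ with $c\equiv1\pmod N$. Write $\gamma$ as a $\Z_{(p)}$-linear combination of the $\delta(f_E,1,\alpha)$. The same combination of Kato's classes ${}_{c,c}z^{(p)}_{mp^n}(f_E,1,1,\alpha,\Sigma)$ defines an element $y=(y_n)\in\mathbb H$. By \cite[Theorems 6.6 and 9.7]{Kato}, for every character $\phi$ modulo $mp^n$ with $\phi(-1)=\pm1$,
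\begin{equation}\label{eq:recip}
\sum_{b\in(\Z/mp^n)^\times}\phi(b)\operatorname{per}(\sigma_b\exp^*y_n)^\pm=(c^2-c\bar\phi(c))^2L_\Sigma(E,\phi,1)\,\gamma^\pm.
\end{equation}

An element of $\mathbb H$ is determined by the dual exponentials of its layers. Indeed, $\mathbb H$ has no $p$-torsion. After inverting $p$ and extending scalars, it is the direct sum of Kato's modules $\mathbf H^1$ for the twists of $f_E$ by the characters modulo $m$. These are free of rank one, and $\exp^*$ is non-zero on them at all but finitely many characters \cite[Theorems 12.4(2), 12.5(1) and 13.5]{Kato}.

Since $\gamma^-=0$, it follows from \eqref{eq:recip} that $\sigma_{-1}y=y$. The module $T\otimes\Lambda$ has no invariants over $\Q(\mu_{qm})$. So $y$ is the restriction of a class $y^+$ over the tower of maximal real subfields. The sum in \eqref{eq:recip} is twice the corresponding sum for $y^+$, and this cancels the factor $\frac12$ in \eqref{eq:period}.

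Let $z_m$ be the corestriction of $y^+$ to $H^1(G_\Sigma,T\otimes R)$, divided by $\nu=(c^2-c\sigma_c^{-1})^2$. The element $\sigma_c$ has non-trivial image in $\Gamma$, so $\nu$ is a unit of $R_{(p)}$. As $c>1$, it vanishes at no character of finite order. This proves (1). Part (2) follows from (1) and the uniqueness above.

\subsection{The divisibility}
Fix a character $\chi$ of $G_m$, and let $\mathbf z$ be Kato's zeta element for the twisted newform with Galois representation $V_\chi$. At a height one prime $\mathfrak p\not\ni p$, \cite[Theorem 12.5(3)]{Kato} states that
\[ \len\mathbf H^2_{\mathfrak p}\leq\len(\mathbf H^1_{\mathfrak p}/\mathbf z)+\len H^2(\Q_p,\mathbb T)_{\mathfrak p}, \]
where $\mathbf H^i$ is Iwasawa cohomology over $\Z[1/p]$. For CM forms see also \cite[Theorem 2.6]{BT-cm}.

By uniqueness, the image of $z_m$ over $\Lambda_\chi$ equals, up to a unit of $\Lambda_\chi[1/p]$, the product of $\mathbf z$ and the Euler factors at the primes $\ell\in\Sigma\smallsetminus\{p\}$. Passing from $\Z[1/p]$ to $G_\Sigma$ leaves $\mathbf H^1_{\mathfrak p}$ unchanged. It extends $\mathbf H^2_{\mathfrak p}$ by the groups $H^2(\Q_\ell,\mathbb T)_{\mathfrak p}$, whose characteristic ideals are generated by the same Euler factors. This proves (3). \qed

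\end{document}
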